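\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rek}[theorem]{Remark}

\title{Sharp survival estimates for the branching process\\ of random laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical multitype branching process attached to the random recursive lamination of the disk. Curien and Peres showed that its survival probability is of order $1/n$, and de Raph\'elis found an equivalent. We expand this probability to all orders, with an explicit logarithmic correction, and give an exact formula for the mean population. We then obtain estimates which are uniform over all starting labels. They exhibit a transition at labels of order $n^2$, described by the limit law of Quicksort.
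\end{abstract}

\section{Introduction}
This note deals with a branching process with infinitely many types which comes from the recursive lamination of Curien and Le Gall \cite{CLG}. Chords with independent uniform endpoints are thrown one after another in the unit disk, and a chord is kept only if it meets none of those kept before. Each kept chord cuts a fragment of the disk in two, so the fragments are indexed by the binary tree $\mathbb{T}_2=\bigcup_{n\geq0}\{0,1\}^n$. The label $\ell(u)$ of a fragment is the number of arcs of the circle on its boundary. By \cite[Lemma 5.5]{CLG} the labels form a branching process: the children of a vertex with label $x$ receive the labels $1+i$ and $1+x-i$, where $i$ is uniform on $\{0,\dots,x\}$.

Write $\P_x$ for the law of this process when the root has label $x$. Let $G_n$ be the set of $u\in\{0,1\}^n$ such that all the labels on the path from the root to $u$, both ends included, are at least $4$.

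\begin{theorem*}[{Curien and Peres \cite[Theorem 1.1]{CP}}]
We have $\E_4[\#G_n]\to4/(e^2-1)$, and $n\P_4(G_n\neq\varnothing)$ stays between two positive constants.
\end{theorem*}

De Raph\'elis \cite[Theorems 2 and 3]{dR} later deduced from an invariance principle that $n\P_4(G_n\neq\varnothing)$ converges. To our knowledge this is the best estimate available. We go further in two directions: we give all the subsequent terms, and we let the starting label depend on $n$ in an arbitrary way. Set
\begin{align*}
\kappa&=\frac{5(e^2-1)}4=7.986\ldots,\\
\beta&=\frac{34e^2-37}{9}-\frac{4}{e^2-1}\Big(1+e^2\int_0^1\frac{e^{2v}-1}{v}\,dv\Big)=6.135\ldots
\end{align*}
Let $(\delta(s))_{s\geq2}$ be the sequence determined by $\delta(s)=2\log s+O(1/s)$, $\delta(3)-\delta(2)=\frac\kappa2-\frac53$ and
\begin{equation}\label{delta}
\delta(s)-\delta(s-1)=\sum_{k\geq0}\ \prod_{i=s}^{s+k}\frac{2(i+1)}{(i+2)(i-1)},\qquad s\geq4.
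\end{equation}
This makes sense because the right-hand side is $2/s+O(s^{-2})$. Finally, introduce the entire functions
$$\Phi(b,z)=\sum_{j\geq0}\binom{j+4}{4}\frac{z^j}{\Gamma(b+j)},\qquad D(\lambda)=\Phi(5-\lambda,-\lambda),\qquad D_1(\lambda)=\Phi(6-\lambda,-\lambda).$$

\begin{theorem}\label{fixed}
(i) The zeros $2=\lambda_0<\lambda_1<\cdots$ of $D$ are real and simple, $\lambda_1<4$, and for every $n\geq0$,
$$\E_4[\#G_n]=\frac4{e^2-1}+\sum_{i\geq1}c_i\Big(\frac2{\lambda_i}\Big)^n,\qquad c_i=\frac{-3D_1(\lambda_i)}{(\lambda_i-1)D'(\lambda_i)}>0.$$
(ii) Let $x\geq4$ and $s=x-2$. There are polynomials $Q_{x,k}$ of degree at most $k$ such that, for every $K\geq1$,
$$\P_x(G_n\neq\varnothing)=\frac{\kappa s}{n}\bigg(1+\sum_{k=1}^K\frac{Q_{x,k}(\log n)}{n^k}+O\Big(\frac{\log^{K+1}n}{n^{K+1}}\Big)\bigg).$$
Moreover $Q_{x,1}(X)=-\beta X-\gamma+\delta(s)-\kappa s/2$, where the constant $\gamma$ does not depend on $x$.
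\end{theorem}

Our second result involves the limit law of the cost of Quicksort. By R\"osler \cite{Ro}, there is a unique centered law with finite variance such that
\begin{equation}\label{quick}
Y\overset{(d)}{=}UY'+(1-U)Y''+1+2U\log U+2(1-U)\log(1-U),
\end{equation}
where $U,Y',Y''$ are independent, $U$ is uniform on $[0,1]$ and $Y',Y''$ are copies of $Y$. He also proved that all its exponential moments are finite. Put $\Lambda(t)=\log\E[e^{-tY}]$.

\begin{theorem}\label{all}
Let $x\geq4$, $s=x-2$ and $m=n-\log_2s$. Then $\P_x(G_n=\varnothing)>0$ if and only if $m\geq0$. With $t=\kappa s/m^2$, we have
\begin{equation}\label{main}
\P_x(G_n=\varnothing)=\exp\bigg(-\frac{\kappa s}{n+\beta\log m+\gamma-\delta(s)+\Lambda(t)/t+o(1)}\bigg),
\end{equation}
where $o(1)$ tends to $0$ as $m\to\infty$, uniformly in $x\geq4$.
\end{theorem}

By Lemma \ref{V} below, the denominator in \eqref{main} is
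\begin{equation}\label{denom}
m+\beta\log m-\Big(2-\frac1{\log2}\Big)\log\min(s,m^2)+O(1),
\end{equation}
so its behavior changes when $x$ is of order $n^2$. Informally, this is the point beyond which it pays, in order to die out, to split the first labels evenly.

\begin{corollary}\label{cor}
As $n\to\infty$ we have, uniformly in $x=s+2\geq4$,
$$\P_x(G_n\neq\varnothing)=\big(1-e^{-\kappa s/n}\big)\Big(1+O\Big(\frac{\log n}n\Big)\Big).$$
For every $K>0$ we have, uniformly in $4\leq x\leq Kn^2$,
$$\P_x(G_n=\varnothing)\sim\exp\Big(-\frac{\kappa s}n+\frac{\kappa s}{n^2}\big(\beta\log n+\gamma-2\log s\big)\Big)\,\E\big[e^{-\kappa sY/n^2}\big].$$
\end{corollary}

\begin{rek}
The leading term in Theorem \ref{fixed}(ii) is due to de Raph\'elis. For $x=4$ it is $5(e^2-1)/(2n)$. Theorem 3 of the arXiv version of \cite{dR} displays the constant $5(e^2-1)^2/8$, which is $2/\eta^2$ in the notation used there. Theorem 2(iii) of that paper gives $2b_4/\eta^2$ with $b_4=4/(e^2-1)$, in agreement with our value.

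Logarithmic corrections are classical for processes with one type, see \cite[Section 9]{Sa} and the work of Zolotarev cited there. The recursion \eqref{rec} below resembles the one for the height of binary search trees, whose various regimes were studied by Knessl and Szpankowski \cite{KS}.
\end{rek}

Theorem \ref{fixed} is proved in Section \ref{sec:fixed}, where we use the eigenvectors found in \cite{CP} to reduce the problem to a one-dimensional iteration. Theorem \ref{all} is proved in Section \ref{sec:all} by comparison arguments. Section \ref{sec:ext} covers the only range left, where $m$ is bounded. We have no closed form for $\gamma$, and when $x/n^2\to\infty$ we estimate the logarithm of $\P_x(G_n=\varnothing)$ without obtaining an equivalent of this probability.

\section{A fixed starting label}\label{sec:fixed}
\subsection{A conserved mass}
Call $\ell(u)-2$ the \emph{mass} of $u$. A vertex of mass $s$ has children of masses $J$ and $s-J$, where $J$ is uniform on $\{-1,0,\dots,s+1\}$. For $s\geq-1$ put
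$$q_n(s)=\P_{s+2}(G_n=\varnothing),\qquad u_n=1-q_n,\qquad w_n=-\log q_n .$$
Then $w_n(s)=0$ for $s\leq1$. For $s\geq2$ we have $w_0(s)=\infty$ and
\begin{equation}\label{rec}
w_{n+1}(s)=\Psi w_n(s),\qquad\text{where}\quad\Psi w(s)=-\log\E\big[e^{-w(J)-w(s-J)}\big].
\end{equation}
The map $\Psi$ preserves order. The letters $c,C$ denote positive constants which may change from line to line.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] $w_n(s)$ is nonincreasing in $n$ and nondecreasing in $s$. For $s,s'\geq-1$ we have $w_n(s+s'+3)\geq w_n(s)+w_n(s')$.
\item[(b)] For $s,s'\geq0$ we have $w_{n+1}(s+s')\leq w_n(s)+w_n(s')+\log(s+s'+3)$. Also $w_n(s)\leq Cs$ for $0\leq s\leq2^n$, and $w_n(s)=\infty$ for $s>2^n$.
\item[(c)] If $w_k(s)\geq\alpha s-b$ for all $s\geq-1$, then $w_{k+j}(s)\geq\alpha s-2^jb$ for all $s\geq-1$ and $j\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Monotonicity in $n$ is clear. Given the split $(J,s-J)$, add $1$ to the first part with probability $(J+2)/(s+4)$, and to the second part otherwise. This produces a uniform split of $s+1$, and monotonicity in $s$ follows by induction on $n$. It implies the last inequality when $\min(s,s')\leq1$.

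For $s,s'\geq2$ we use induction on $n$, the case $n=0$ being trivial. Let $r=s+s'+3$. If $j\leq s+1$ then $q_n(r-j)\leq q_n(s-j)q_n(s')$. Otherwise $r-j\leq s'+1$ and the symmetric bound applies. Summing $q_n(j)q_n(r-j)$ over $j$ gives
$$(r+3)q_{n+1}(r)\leq(s+3)q_{n+1}(s)q_n(s')+(s'+3)q_n(s)q_{n+1}(s')\leq(r+3)q_{n+1}(s)q_{n+1}(s').$$

(b) For the first bound, keep a single value of $J$ in \eqref{rec}. If $2\leq s\leq2^n$, splitting as evenly as possible for $j=\lceil\log_2s\rceil$ generations gives $w_n(s)\leq\sum_{i<j}2^i\log(2^{j-i}+3)\leq Cs$. If $s>2^n$, following the heavier child at each step leads to an element of $G_n$.

(c) Taking $s=0$ shows that $b\geq0$, so the bound persists for $s\leq1$. For $s\geq2$ use \eqref{rec} and induction.
\end{proof}

\subsection{The mean matrix}
Functions and measures now live on $\{2,3,\dots\}$ and are extended by $0$ to $\{-1,0,1\}$. The mean matrix is $M(s,j)=\frac2{s+3}\one_{2\leq j\leq s+1}$. It is shown in \cite[Section 2.2]{CP} that $Mh=h$ and $gM=g$, where
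$$h(s)=s,\qquad g(s)=\frac{2^{s-1}(s-1)}{(s+1)!}\qquad(s\geq2),\qquad g(h)=\frac{e^2-1}2 .$$
Put $\pi=g/g(h)$ and $\|f\|_p=\sup_{s\geq2}|f(s)|/s^p$. For every $p\geq2$ there are $C$ and $\rho<1$ such that
\begin{equation}\label{gap}
\|M^nf-\pi(f)h\|_p\leq C\rho^n\|f\|_p .
\end{equation}
Indeed, $M(s,j)j/s$ is an irreducible aperiodic Markov kernel with invariant law $\pi(s)h(s)$. Since $M(h^p)(s)/s^p\to2/(p+1)<1$, it contracts the function $h^{p-1}$ by a fixed factor outside a finite set. Thus \eqref{gap} is the conclusion of the geometric ergodic theorem \cite[Theorem 15.0.1]{MT}.

For a summable signed measure $\nu$ let $\hat\nu(z)=\sum_s\nu(s)z^{s+2}$ and $N_\nu(z)=\int_0^z\hat\nu$. Summing a geometric series gives $\widehat{\nu M}(z)=2(N_\nu(1)z^4-zN_\nu(z))/(1-z)$. Hence $\nu-\frac\lambda2\nu M=\chi$ holds if and only if, for $0\leq z<1$,
\begin{equation}\label{ode}
\Big(\frac{e^{-\lambda z}N_\nu(z)}{(1-z)^{\lambda}}\Big)'=\frac{e^{-\lambda z}}{(1-z)^{\lambda}}\Big(\hat\chi(z)+\frac{\lambda N_\nu(1)z^4}{1-z}\Big).
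\end{equation}

\begin{proof}[Proof of Theorem \ref{fixed}(i)]
For $-1<\lambda<0$ take $\nu=\sum_n(\lambda/2)^nM^n(2,\cdot)$, so that $\hat\chi(z)=z^4$ and $\nu(2)=1+\lambda N_\nu(1)$. Integrate \eqref{ode} over $[0,1]$. The left-hand side gives $0$, and $\int_0^1z^4e^{-\lambda z}(1-z)^{b-1}dz=24\,\Gamma(b)\Phi(5+b,-\lambda)$ for $b>0$. We get
\begin{equation}\label{resolvent}
\sum_{n\geq0}(\lambda/2)^nM^n(2,2)=1+\lambda D_1(\lambda)/D(\lambda).
\end{equation}
There is no cancellation in this fraction. Indeed $D(0)\neq0$, and $\Phi(b,z)-\partial_z\Phi(b,z)=(b-5)\Phi(b+1,z)$. A common zero of $D$ and $D_1$ would therefore give a double zero $z\neq0$ of some $\Phi(b,\cdot)$. This is impossible for a nonzero solution of Kummer's equation $zy''+(b-z)y'=5y$.

The matrix $M$ is obtained from the lower triangular matrix of ones by deleting the first row and multiplying the other rows by positive numbers, so all its minors are nonnegative. For any row-finite matrix with this property, the top left entries of the powers form a Hankel matrix with nonnegative minors \cite[Section 9]{PSZ}. By Stieltjes' theorem, $M^n(2,2)=\int r^n\mu(dr)$ for a probability measure $\mu$ on $[0,\infty)$. By \eqref{gap}, $\mu$ is carried by $[0,1]$ and $\mu(\{1\})=2\pi(2)=\frac4{3(e^2-1)}$.

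By \eqref{resolvent}, the function $\int(1-\lambda r/2)^{-1}\mu(dr)$ has a meromorphic extension to $\mathbb C$. Stieltjes' inversion formula shows that $\mu$ consists on $(0,1]$ of isolated atoms. Hence the zeros $\lambda_i$ of $D$ are simple and lie in $[2,\infty)$, the atoms are the points $2/\lambda_i$, and their weights are $-D_1(\lambda_i)/D'(\lambda_i)$.

Let $E_n=\E_4[\#G_n]=M^n\one(2)$. Since $M\one(s)=2-3M(s,2)$, we have $E_{n+1}=2E_n-3M^{n+1}(2,2)$. As $(E_n)$ is bounded,
$$E_n=3\sum_{j\geq1}2^{-j}M^{n+j}(2,2)=\int\frac{3r}{2-r}\,r^n\mu(dr),$$
which is the announced formula. Finally, for an integer $k\geq0$, $24D(k)$ is the $k$-th derivative of $z^4e^{-kz}$ at $z=1$. It equals $-3e^{-3}$ for $k=3$ and $24e^{-4}$ for $k=4$, so $\lambda_1<4$.
\end{proof}

\subsection{Proof of Theorem \ref{fixed}(ii)}
In terms of $u_n$ and $\theta_n=\pi(u_n)$, the recursion \eqref{rec} becomes
\begin{equation}\label{urec}
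u_{n+1}=Mu_n-B(u_n),\qquad\theta_{n+1}=\theta_n-\pi(B(u_n)),\qquad B(u)(s)=\E[u(J)u(s-J)].
\end{equation}
Let $\mathcal P$ be the space of functions of polynomial growth. We write $r_n=O_*(a_n)$ if $\|r_n\|_p=O(a_n)$ for some $p$.

\begin{proposition}\label{slow}
We have $\theta_n\asymp1/n$, and there are $\phi_1=h,\phi_2,\phi_3,\ldots\in\mathcal P$ such that for every $K\geq1$,
$$u_n=\sum_{k=1}^K\theta_n^k\phi_k+O_*(n^{-K-1}).$$
\end{proposition}

\begin{proof}
Choose $L$ such that $M(h^2)(s)\leq\frac34s^2$ for $s>L$. The mass can go from $2$ to $s$ in $s-2$ steps, so $u_n(2)\geq u_{n+s-2}(2)\geq c\,u_n(s)$ for $2\leq s\leq L$. Also $u_{n+1}(2)=\frac25(u_n(2)+u_n(3))\geq\frac45u_n(2)$. Since $u_{n+1}\leq Mu_n$, we obtain
$$\frac{\|u_{n+1}\|_2}{u_{n+1}(2)}\leq\max\Big(\frac1c,\ \frac{15}{16}\,\frac{\|u_n\|_2}{u_n(2)}\Big).$$
Thus $u_n(2)\leq u_n(s)\leq Cs^2u_n(2)$ for all $s\geq2$. It follows that $\theta_{n+1}\asymp\theta_n\asymp u_n(2)$ and $\theta_n-\theta_{n+1}\asymp\theta_n^2$. Hence $\theta_n\asymp1/n$ and $u_n=O_*(1/n)$.

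By \eqref{gap}, if $r_n\in\mathcal P$, $\pi(r_n)=0$ and $r_{n+1}-Mr_n=O_*(n^{-k})$, then $r_n=O_*(n^{-k})$. Applying this observation to $u_n-\theta_nh$ gives the case $K=1$.

Suppose that $r_n=u_n-\sum_{k\leq K}\theta_n^k\phi_k$ is $O_*(n^{-K-1})$ and that $\pi(r_n)=0$. Up to $O_*(n^{-K-2})$, the function $B(u_n)$ is then a polynomial in $\theta_n$ with coefficients in $\mathcal P$. By \eqref{urec} the same holds for $\theta_{n+1}$, and then for $r_{n+1}-Mr_n$. The latter is $O_*(n^{-K-1})$ and is annihilated by $\pi$, so
$$r_{n+1}-Mr_n=\theta_n^{K+1}\xi+O_*(n^{-K-2}),\qquad\xi\in\mathcal P,\quad\pi(\xi)=0 .$$
Set $\phi_{K+1}=\sum_{j\geq0}M^j\xi$, and apply the observation to $r_n-\theta_n^{K+1}\phi_{K+1}$.
\end{proof}

Consequently we have an asymptotic expansion to all orders
\begin{equation}\label{theta}
\theta_{n+1}=\theta_n-a\theta_n^2+a_3\theta_n^3+\cdots,
\end{equation}
and there are $f,f_3\in\mathcal P$ such that $w_n(s)=\theta_nh(s)+\theta_n^2f(s)+\theta_n^3f_3(s)+O(n^{-4})$ for each fixed $s$.

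\medskip\noindent\textsc{Second order.} Let $S=h(J)+h(s-J)$ and $F=f(J)+f(s-J)$. Expanding \eqref{rec} in cumulants and comparing the coefficients of $\theta_n^2$ and $\theta_n^3$, we find
\begin{align}
f-Mf&=ah-\tfrac12\operatorname{Var}S,\label{o2}\\
f_3-Mf_3&=2af-a_3h-\operatorname{Cov}(S,F)+\tfrac16\E[(S-s)^3].\label{o3}
\end{align}
For $s\geq3$ the variable $S-s$ equals $1$ if $J\in\{-1,s+1\}$, equals $-1$ if $J\in\{1,s-1\}$, and vanishes otherwise. For $s=2$ the only change is that $J=1$ gives $-2$. Hence
\begin{gather*}
\operatorname{Var}S=\frac4{s+3}+\frac25\one_{s=2},\qquad\E[(S-s)^3]=-\frac65\one_{s=2},\\
\operatorname{Cov}(S,F)=\frac{2}{s+3}\big(f(s+1)-f(s-1)\big).
\end{gather*}
The measure $\bar g(s)=2g(s)/(s+3)$ has total weight $gM(2)=\frac13$. Integrating \eqref{o2} against $g$ thus gives $a\,g(h)=\frac13+\frac1{15}$, that is, $a=1/\kappa$.

Let $d(s)=\kappa f(s)/s-\kappa f(s-1)/(s-1)$. At $s=2$, equation \eqref{o2} reads $d(3)=\frac\kappa2-\frac53$. Multiplying \eqref{o2} by $s+3$ and taking differences gives
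$$(s+2)(s-1)\,d(s)=2(s+1)\big(1+d(s+1)\big),\qquad s\geq4.$$
As $d$ grows at most polynomially, iteration shows that $d(s)$ is the series in \eqref{delta}. Therefore $f(s)=as(\delta(s)+c_0)$ for some real $c_0$.

\medskip\noindent\textsc{Third order.} We now show that $1-a_3/a^2=\beta$. Integrating \eqref{o3} against $g$ gives
$$a_3\,g(h)=\chi(f)-\tfrac1{15},\qquad\text{where}\quad\chi(s)=2ag(s)-\bar g(s-1)+\bar g(s+1)\quad(s\geq2).$$
Note that $\chi(h)=2ag(h)-g(\operatorname{Var}S)=0$. We have $\hat\chi=2a\hat g-2(1-z^{-2})N_g-\frac2{15}z^3$ and $N_g=\frac14e^{2z}(1-z)^2+\frac16z^3+\frac14(z^2-1)$. So the entire function $\psi=e^{-2z}\hat\chi$ equals $2a\psi_1-\psi_2$, with
\begin{align*}
\psi_1(z)&=\tfrac12z(z-1)+\tfrac12z(z+1)e^{-2z},\\
\psi_2(z)&=\frac{(1-z)^2}{2z^2}\big(z^2-1+(1+z)^2e^{-2z}\big)+\frac{7z^3-5z}{15}\,e^{-2z}.
\end{align*}
Since $\psi'(1)=e^{-2}\chi(h)=0$, the function $N(z)=e^{2z}(1-z)^2\int_0^z\psi(y)(1-y)^{-2}dy$ is entire. It is $O(z^5)$ at $0$ and vanishes at $1$. Thus $N=N_\nu$ for a signed measure $\nu$ with superexponential decay and $\sum_s\nu(s)/(s+3)=0$. By \eqref{ode} we have $\nu-\nu M=\chi$, and in particular $\nu(2)=\chi(2)=\frac{2a}3+\frac19$. Now \eqref{o2} yields
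$$\chi(f)=\nu(f-Mf)=a\,\nu(h)-\tfrac15\big(\tfrac{2a}3+\tfrac19\big).$$
Moreover $\nu(h)=N''(1)-2N'(1)=2\mathcal L[\psi]$, where $\mathcal L$ is the linear form
$$\mathcal L[\psi]=e^2\Big(\int_0^1\frac{\psi(z)-\psi(1)-\psi'(1)(z-1)}{(1-z)^2}\,dz-2\psi(1)\Big).$$
Put $\omega=\int_0^1(e^{2v}-1)\,dv/v$. The values of $\mathcal L$ on $(1-z)^ie^{-2z}$ for $i=0,1,2,3$ are $1-e^2+2\omega$, $\omega$, $\frac{e^2-1}2$ and $\frac{e^2+1}4$. Its value on $z(z-1)$ is $e^2$. The first term of $\psi_2$ is $(1-z)^2$ times the derivative of $\frac z2+\frac{1-e^{-2z}}{2z}-\frac14e^{-2z}$, so it contributes $\frac{e^2-3}4$. This gives
$$\mathcal L[\psi_1]=\frac{2\omega+3-e^2}4,\qquad\mathcal L[\psi_2]=\frac{21e^2-43-24\omega}{30}.$$
Since $g(h)=2/(5a)$, we conclude that
$$1-\frac{a_3}{a^2}=\frac43+\frac{2\kappa}9-10a\,\mathcal L[\psi_1]+5\,\mathcal L[\psi_2]=\frac{34e^2-37}9-\frac{4(1+e^2\omega)}{e^2-1}=\beta .$$

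\medskip\noindent\textsc{Conclusion.} We solve \eqref{theta} with the classical Fatou coordinate. The increments from $n$ to $n+1$ of $\kappa/\theta_n$, $\log\theta_n$ and $\theta_n^k$ have expansions in powers of $\theta_n$ which begin with $1+a\beta\theta_n$, $-a\theta_n$ and $-ka\theta_n^{k+1}$ respectively. We can therefore choose $\alpha_1,\alpha_2,\dots$ successively so that, for every $K$, the left-hand side below has increments $1+O(n^{-K-2})$. Summing, we get for some real $\alpha_0$
$$\frac\kappa{\theta_n}+\beta\log\theta_n+\sum_{k=1}^K\alpha_k\theta_n^k=n+\alpha_0+O(n^{-K-1}).$$
If $\kappa/\theta_n=n(1+y_n)$, this reads
$$y_n=\frac1n\Big(\alpha_0+\beta\log\frac n\kappa+\beta\log(1+y_n)-\sum_{k=1}^K\frac{\alpha_k\kappa^k}{n^k(1+y_n)^k}\Big)+O(n^{-K-2}).$$
So $y_n=O(\frac{\log n}n)$. By repeated substitution, $y_n$ is a polynomial in $\frac1n$ and $\frac{\log n}n$, up to $O((\frac{\log n}n)^{K+1})$. With Proposition \ref{slow}, this proves the existence of the expansion.

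Put $\vt_n=\theta_n+ac_0\theta_n^2$ and $\eps_n=\kappa/n^2$. We have shown that, for some constant $\gamma$ and each fixed $s\geq2$,
\begin{gather}
\frac\kappa{\vt_n}=n+\beta\log n+\gamma+o(1),\qquad w_n(s)=s\vt_n+\eps_ns\,\delta(s)+o(\eps_n),\label{small}\\
w_n(s)-w_{n+1}(s)=\eps_ns\Big(1+O\Big(\frac{\log n}n\Big)\Big).\label{incr}
\end{gather}
The value of $Q_{x,1}$ follows from \eqref{small} and $u_n=1-e^{-w_n}$. \qed

\section{Arbitrary starting labels}\label{sec:all}
\subsection{The Quicksort distribution}
The function $\Lambda$ is smooth, convex and nonnegative, and $\Lambda(t)=O(t^2)$ at $0$. For $t\geq0$ put $V(t)=2t\log t-\Lambda(t)$. Equation \eqref{quick} becomes a continuous analogue of \eqref{rec}:
\begin{equation}\label{Veq}
e^{-V(t)}=e^{-t}\int_0^1e^{-V(ut)-V((1-u)t)}\,du .
\end{equation}
The lower bound on $V$ obtained in the next proof is due to Janson \cite[Lemma 5.1]{Ja}. The idea of forcing nearly even splits, which we use several times, also appears in his study of the left tail of $Y$.

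\begin{lemma}\label{V}
We have $|V'(t)|\leq C\log t$ for $t\geq2$. There is a continuous convex function $V_\infty$ on $[0,\infty)$ such that $V_\infty(2t)=2V_\infty(t)+2t$, and $V(t)=V_\infty(t)+o(t)=t\log_2t+O(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Choose $c$ so large that $e^{-V(t)-ct}<2$ on $[0,1]$. If this function reached $2$ for the first time at some $t>1$, then \eqref{Veq} would give $2\leq4e^{-t}$, which is false. So $V(t)\geq-ct-\log2$ for all $t$. By \eqref{Veq} and induction, $V(t)\geq(j-c)t-2^j\log2$ for every $j\geq0$. Hence $V(t)\geq t\log_2t-Ct$ for $t\geq1$. The bound on $V'$ follows, since $0\leq\Lambda'(t)\leq\Lambda(2t)/t$.

Let $t=t_1+t_2$ with $t_1,t_2\geq3$. Restricting \eqref{Veq} to $|ut-t_1|\leq1$ gives $V(t)\leq t+V(t_1)+V(t_2)+C\log t$. Fix a compact interval of $(0,\infty)$. On this interval, for large $j$, the functions $V_j(t)=2^{-j}V(2^jt)-jt$ are uniformly bounded below and satisfy
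$$V_{j+1}\Big(\frac{t_1+t_2}2\Big)\leq\frac{V_j(t_1)+V_j(t_2)}2+Cj2^{-j}.$$
Taking $t_1=t_2$, we see that $V_j+C\sum_{i\geq j}i2^{-i}$ decreases to a limit $V_\infty$. This limit is locally bounded and midpoint convex on $(0,\infty)$, hence convex and continuous. By Dini's theorem the convergence is uniform on $[1,2]$. The identity $V_j(2t)=2V_{j+1}(t)+2t$ gives the functional equation, so $V_\infty(t)/t-\log_2t$ is invariant under doubling. The remaining claims follow, with $V_\infty(0)=0$.
\end{proof}

\subsection{Labels up to order $n^2$}
\begin{proposition}\label{window}
For every $K>0$ we have, as $n\to\infty$ and uniformly in $2\leq s\leq Kn^2$,
$$w_n(s)=s\vt_n+\eps_ns\,\delta(s)-\Lambda(\eps_ns)+o(\eps_ns).$$
\end{proposition}

\begin{proof}
Let $n$ be large, $\eps=\eps_n$ and $n_0=n-\lceil\log^2n\rceil$. We work on the set
$$\mathcal D=\{(k,s):0\leq k\leq n,\ -1\leq s\leq Kn^2+n-k\},$$
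on which $\eps s$ is bounded. If $(k+1,s)\in\mathcal D$ with $k\geq0$, then $(k,J)$ and $(k,s-J)$ belong to $\mathcal D$. Constants may depend on $K$. Recalling that $h(s)=s\one_{s\geq2}$, define
$$W_k(s)=\zeta_kh(s)+v(h(s)),\qquad\zeta_k=\vt_n+(n-k)\eps,\qquad v(y)=2\eps y\log y-\Lambda(\eps y).$$
Note that $\zeta_k=O(1/n)$.

\medskip\noindent\textsc{Small masses.} Let $C_1=1+\sup_ss|\delta(s)-2\log s|$. We claim that for each fixed $s\geq2$ and all large $n$,
\begin{equation}\label{bdry}
w_k(s)\geq W_k(s)-C_1\eps\quad(0\leq k\leq n),\qquad w_k(s)\leq W_k(s)+C_1\eps\quad(n_0\leq k\leq n).
\end{equation}
For $k\geq n_0$, summing \eqref{incr} gives $w_k(s)=w_n(s)+(n-k)\eps s+o(\eps)$, and both bounds follow from \eqref{small}. For $k_0\leq k<n_0$, where $k_0$ is a large constant depending on $s$, \eqref{incr} gives
$$w_k(s)-w_{k+1}(s)\geq\eps s\Big(1+\frac{2\log^2n}k\Big)\Big(1-\frac{C\log k}k\Big)\geq\eps s,$$
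so the lower bound extends to these $k$. For $k<k_0$ it holds because $w_k(s)\geq w_{k_0}(s)>0$ and $W_k(s)=O(1/n)$.

\medskip\noindent\textsc{One step of the recursion.} Let $(k+1,s)\in\mathcal D$ with $k\geq0$ and $s\geq3$. Realize $J$ as $\lfloor(s+3)U\rfloor-1$ with $U$ uniform on $[0,1]$. Then $h(J)$ and $h(s-J)$ are within distance $3$ of $sU$ and $s(1-U)$. Set
$$X=W_k(J)+W_k(s-J)-W_{k+1}(s),\qquad Z=\eps s+v(sU)+v(s(1-U))-v(s).$$
We have $|Z|\leq C\eps s$, and $\E[e^{-Z}]=1$ by \eqref{Veq}. With $S=h(J)+h(s-J)$ as before,
$$X=Z+\zeta_k(S-s)+O(\eps\log s).$$
The variable $S-s$ is centered, bounded by $1$, and nonzero with probability $4/(s+3)$. Hence
$$\E\big[e^{-Z-\zeta_k(S-s)}\big]=\E\big[e^{-\zeta_k(S-s)}\big]+\E\big[(e^{-Z}-1)(e^{-\zeta_k(S-s)}-1)\big]=1+O(\eps).$$
It follows that, for some constant $C_2$,
\begin{equation}\label{step}
|\Psi W_k(s)-W_{k+1}(s)|=\big|\log\E[e^{-X}]\big|\leq C_2\,\eps\log s .
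\end{equation}
Let $\tilde\E$ denote expectation under the law biased by $e^{-X}$. For any function $\varphi$ we have
\begin{equation}\label{tilt}
\Psi(W_k+\varphi)(s)=\Psi W_k(s)-\log\tilde\E\big[e^{-\varphi(J)-\varphi(s-J)}\big].
\end{equation}
As $X$ is uniformly bounded, the event $\mathcal A=\{s/4\leq J\leq3s/4\}$ has biased probability at least $c$.

\medskip\noindent\textsc{A barrier.} Fix $\eta>0$. Let $H(s)=\eta s-\sqrt s+C_1+\frac1{4\eta}$ for $s\geq2$, so that $H(s)\geq C_1$, and let $H(s)=0$ for $s\leq1$. By concavity of the square root,
$$\Delta:=H(s)-H(J)-H(s-J)\geq\tfrac13\sqrt s\,\one_{\mathcal A}-C_\eta .$$
Since $\eps\sqrt s\leq1$, this gives $-\log\tilde\E[e^{-\eps\Delta}]\geq\eps(c\sqrt s-C_\eta)$. Also $J^2+(s-J)^2$ is always at most $(s+1)^2+1$, and at most $\frac58s^2$ on $\mathcal A$. So there are $L\geq3$ and $\rho<1$, independent of $n$ and $k$, such that for $s>L$,
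\begin{equation}\label{gain}
\eps\,\tilde\E[\Delta]\geq-\log\tilde\E[e^{-\eps\Delta}]\geq C_2\,\eps\log s,\qquad\tilde\E[J^2+(s-J)^2]\leq\rho s^2 .
\end{equation}
We now check by induction on $k$ that, for large $n$ and $(k,s)\in\mathcal D$,
\begin{align*}
w_k(s)&\geq W_k(s)-\eps H(s)&&(0\leq k\leq n),\\
w_k(s)&\leq W_k(s)+\eps H(s)+C\rho^{k-n_0}s^2&&(n_0\leq k\leq n).
\end{align*}
For $s\leq1$ both bounds are trivial, and for $2\leq s\leq L$ they follow from \eqref{bdry}. Let $s>L$. The first bound holds at $k=0$ because $w_0(s)=\infty$. If it holds at $k$, then \eqref{step}--\eqref{gain} give
$$w_{k+1}(s)\geq\Psi(W_k-\eps H)(s)=\Psi W_k(s)-\eps H(s)-\log\tilde\E[e^{-\eps\Delta}]\geq W_{k+1}(s)-\eps H(s).$$
The second bound holds at $k=n_0$ by Lemma \ref{basic}(b). If it holds at $k$, then \eqref{tilt} and Jensen's inequality give
$$w_{k+1}(s)\leq\Psi W_k(s)+\eps H(s)-\eps\,\tilde\E[\Delta]+C\rho^{k-n_0}\,\tilde\E[J^2+(s-J)^2],$$
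and we conclude with \eqref{step} and \eqref{gain}.

Take $k=n$, and note that $\rho^{n-n_0}s^2=o(\eps)$. The error in the statement is thus at most $\eps(\eta s+C'_\eta)$. This is at most $2\eta\eps s$ except for finitely many $s$, to which \eqref{small} applies. Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

Corollary \ref{cor} follows from this proposition and \eqref{small}. For its first assertion, note that when $s>n^2$ both $q_n(s)$ and $e^{-\kappa s/n}$ are $O(e^{-n})$, by monotonicity in $s$.

\subsection{Proof of Theorem \ref{all}}
The first assertion is contained in Lemma \ref{basic}(b). It suffices to prove \eqref{main} along sequences $(n,s)$ for which $m\to\infty$ and $t$ is either bounded or tends to infinity. By \eqref{small},
\begin{equation}\label{invert}
\frac{\kappa}{\vt_k+\eps_kz}=k+\beta\log k+\gamma-z+o(1)\qquad\text{if }k\to\infty\text{ and }z=O(\log k).
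\end{equation}
If $t$ is bounded, then $n=m+O(\log m)$ and $\eps_ns=t+o(1)$. Since $\Lambda(t)/t$ extends continuously to $0$, Proposition \ref{window} and \eqref{invert} give \eqref{main}.

Suppose now that $t\to\infty$. Fix $\eta\in(0,1)$. By Lemma \ref{V} we can choose $T\geq10\kappa$ such that $\log T\leq\eta T$ and
\begin{equation}\label{close}
|V(y)-V_\infty(y)|\leq\eta(y+T)\qquad\text{for all }y\geq0 .
\end{equation}
Let $j$ be the integer such that $\tau=2^{-j}t\in[T,2T)$, and set
$$\sigma=2^{-j}s=\frac{\tau m^2}\kappa,\qquad k=n-j=m+\log_2\sigma,\qquad\eps=\eps_k,\qquad A=\vt_k-2\eps\log\eps .$$
Then $k\sim m$, $\eps\sigma=\tau+o(1)$ and $A\sim\kappa/k$. Proposition \ref{window} shows that
\begin{equation}\label{levelk}
w_k(r)=Ar+V(\eps r)+o(1)\qquad\text{uniformly for }r\geq0\text{ with }\eps r\text{ bounded.}
\end{equation}
We will prove that eventually, with a constant $C$ independent of $\eta$ and $T$,
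\begin{equation}\label{goal}
\big|2^{-j}w_n(s)-A\sigma-V_\infty(\tau)\big|\leq C\eta T .
\end{equation}

\medskip\noindent\textsc{Upper bound.} Consider the event that every vertex of generation less than $j$, of mass $r$ say, splits with $|J-r/2|\leq m^2$. On this event the masses of generation $i\leq j$ are within $2m^2$ of $2^{j-i}\sigma\geq10m^2$. Its probability is therefore at least
$$\prod_{i<j}\big(C2^{j-i}T\big)^{-2^i}\geq\exp(-C2^j\log T).$$
The $2^j$ masses $r$ of generation $j$ add up to $s$, and each satisfies $|\eps r-\tau|\leq2\kappa+o(1)$. Hence $V(\eps r)\leq V(\tau)+C\log T$ by Lemma \ref{V}. The branching property and \eqref{levelk} give $2^{-j}w_n(s)\leq A\sigma+V(\tau)+C\log T$. By \eqref{close}, this is the upper bound in \eqref{goal}.

\medskip\noindent\textsc{Lower bound.} Let $y\mapsto\alpha y-b$ be a supporting line of $V_\infty$ at $\tau$. Then $b\geq0$ because $V_\infty(0)=0$, and $|\alpha|$ is bounded in terms of $T$. We claim that eventually
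\begin{equation}\label{line}
w_k(r)\geq\big(A+(\alpha-\eta)\eps\big)r-b-2\eta T\qquad\text{for all }r\geq-1 .
\end{equation}
Choose $K\geq2$, depending only on $T$, such that $V(y)\geq(\alpha+1)y$ for $y\geq K-1$, and let $R=\lceil K/\eps\rceil$. For $r=-1$ the right-hand side of \eqref{line} is negative. For $0\leq r\leq R$ the claim follows from \eqref{levelk} and \eqref{close}. For $r>R$, write $r+3=\sum_i(r_i+3)$ with integers $R\leq r_i+3<2R$. Since $\eps r_i\geq K-1\geq1$, \eqref{levelk} gives
$$w_k(r_i)\geq Ar_i+(\alpha+1)\eps r_i+o(1)\geq(A+\alpha\eps)(r_i+3).$$
By Lemma \ref{basic}(a) we get $w_k(r)\geq(A+\alpha\eps)(r+3)$, and \eqref{line} is proved. Lemma \ref{basic}(c) now yields
$$2^{-j}w_n(s)\geq\big(A+(\alpha-\eta)\eps\big)\sigma-b-2\eta T\geq A\sigma+V_\infty(\tau)-5\eta T .$$

\medskip\noindent\textsc{Conclusion.} Dividing \eqref{goal} by $\sigma$, we get $w_n(s)/s=\vt_k+\eps z$ with
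$$z=-2\log\eps+V_\infty(\tau)/\tau+O(\eta)=O(\log k).$$
We have $\eps\sim t/s$, and $V_\infty(\tau)/\tau=V_\infty(t)/t-j=V(t)/t-j+o(1)$ by Lemma \ref{V}. Since $s\to\infty$, it follows that $z=\delta(s)-\Lambda(t)/t-j+O(\eta)$. By \eqref{invert}, eventually
$$\frac{\kappa s}{w_n(s)}=n+\beta\log m+\gamma-\delta(s)+\frac{\Lambda(t)}t+O(\eta).$$
As $\eta$ is arbitrary, this proves the theorem. \qed

\section{Extension to the largest labels}\label{sec:ext}
Theorem \ref{all} gives no estimate when $m$ stays bounded, that is, when $x$ is comparable to $2^n$. The following statement includes this case, and so covers every label from which extinction by time $n$ is possible.

\begin{theorem}
There is a continuous convex function $\Theta$ on $[0,1]$, positive on $(0,1]$, with $\Theta(y)\sim\kappa y/\log_2(1/y)$ as $y\to0$, such that
$$-\log\P_x(G_n=\varnothing)\sim2^n\,\Theta\Big(\frac{x-2}{2^n}\Big)$$
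as $n\to\infty$, uniformly in $4\leq x\leq2^n+2$.
\end{theorem}

\begin{proof}
Let $\check w_k$ be the greatest convex function on $[-1,2^k]$ which lies below $w_k$ at the integers, and put $\Theta_k(y)=2^{-k}\check w_k(2^ky)$ for $y\in[0,1]$. By Lemma \ref{basic}(b) and (c), $0\leq\Theta_k(y)\leq\Theta_{k+1}(y)\leq Cy$. The limit $\Theta$ is convex and lower semicontinuous on $[0,1]$, hence continuous, and the convergence is uniform by Dini's theorem.

Let $0\leq s\leq2^n$, $y=s2^{-n}$ and $k\leq n$. Since $\check w_k$ agrees with $w_k$ at $0$ and at $2^k$, there are integers $0\leq r_1\leq2^ky\leq r_2\leq2^k$ at which the two functions agree and between which $\check w_k$ is affine. Write $s$ as a sum of $2^{n-k}$ integers of $[r_1,r_2]$, all but at most one of which equal $r_1$ or $r_2$. The values of $w_k$ at these integers add up to at most $2^n\Theta_k(y)+C2^k$. Merging them two by two with Lemma \ref{basic}(b), we obtain
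$$\Theta_n(y)\leq2^{-n}w_n(s)\leq\Theta_k(y)+C2^{k-n}+\sum_{i>k}2^{-i}\log(2^i+3).$$
The choice $k=\lfloor n/2\rfloor$ shows that $2^{-n}w_n(s)-\Theta(s2^{-n})\to0$ uniformly in $s$.

By Theorem \ref{all} and \eqref{denom}, $2^{-n}w_n(s)\sim\kappa y/\log_2(1/y)$ as $y=s2^{-n}\to0$, uniformly in $s\geq2$. Letting $n\to\infty$ first, we get the behavior of $\Theta$ at $0$, and convexity then shows that $\Theta>0$ on $(0,1]$. Thus $2^{-n}w_n(s)/\Theta(y)$ is as close to $1$ as we wish for $y\leq y_0$ if $y_0$ is small, and it tends to $1$ uniformly for $y\geq y_0$.
\end{proof}

\end{document}
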